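\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Parareal}{\textsc{Parareal}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\blk}[1]{\langle#1\rangle_j}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mJ}{\mathbf{J}}
\newcommand{\mK}{\mathbf{K}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\ones}{\mathbf{1}}
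\newcommand{\F}{\mathcal{F}}

\title{Level-independent convergence of multigrid reduction in time\\ for linear and nonlinear parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multigrid reduction in time (MGRIT) is a multi-level extension of \Parareal{} whose V-cycle treats $N$ time steps in $O(\log N)$ sequential stages. It has been observed for over a decade that, for diffusion problems, the number of cycles does not grow with $N$. The available convergence proofs, however, concern two or three levels. We prove that the V-cycle converges at a rate independent of the number of levels, the number of time steps and the stiffness. For the Dahlquist equation with real decay rate, FCF-relaxation and any coarsening factor, the rate is at most $1/5$ for Backward Euler and at most $1/3$ for every other Radau~IIA method. With Backward Euler, F-relaxation already gives a uniform rate. We then show that the nonlinear V-cycle inherits the Dahlquist rate once the coarsest time step is below a fixed threshold. This holds from any initial guess for semilinear equations with globally Lipschitz nonlinearity, and from a neighborhood of fixed size for quasilinear and fully nonlinear parabolic equations on the torus. A given error reduction thus costs $O(N)$ calls of the time integrator, in $O(\log N)$ sequential stages. For oscillatory problems, we show that no fixed amount of relaxation gives a uniform rate.
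\end{abstract}

\noindent\textbf{Key words.} Parallel in Time (PinT) methods, MGRIT, \Parareal, V-cycle, full approximation scheme, nonlinear parabolic equations, convergence estimates.

\smallskip
\noindent\textbf{AMS subject classifications.} 65M55, 65M12, 65Y05, 35K55.

\tableofcontents

\section{Introduction}

When spatial parallelism is exhausted, the run time of a simulation is governed by the number $N$ of time steps, since these are normally taken one after the other. Iterative parallel-in-time (PinT) methods try to remove this limit by correcting all time steps together; see \cite{GWZ} for a survey. The best known is \Parareal{} \cite{LMT}, which uses two time grids. Its coarse grid is still traversed sequentially, so an iteration needs at least of the order of $\sqrt N$ consecutive steps. \emph{Multigrid Reduction in Time} (MGRIT) \cite{FFKMS} treats the coarse problem recursively. Its V-cycle needs only $O(\log N)$ consecutive steps, and it applies to nonlinear problems through the full approximation scheme (FAS) \cite{FMOS}. This advantage is real only if the number of cycles stays bounded as levels are added.

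For two levels and linear problems, convergence is well understood \cite{GV,DKPS,South}. Gander, Lunet, Ruprecht and Speck \cite{GLRS} gave a common analysis of the main two-level PinT methods for the Dahlquist equation. They named FCF-relaxation, multi-level cycles, and space-time and nonlinear problems as directions left open. For multi-level MGRIT, Hessenthaler et al.\ \cite{HSNRFS} derived the error propagation matrices, together with Euclidean norm bounds and approximate convergence factors that can be evaluated for a given hierarchy. Their results indicate bounded convergence factors for diffusion with FCF-relaxation, and a loss of scalability with F-relaxation. Three-level methods were studied in \cite{FGK}, and Zhang and Xu \cite{ZX} recently proved a uniform contraction for three levels with F-relaxation for linear stochastic equations. A different multi-level \Parareal{} method, in which the recursion is applied to the fine propagator, is analyzed in \cite{RHW}.

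For nonlinear problems, the classical \Parareal{} estimate \cite{GH} involves constants that grow with the stiffness. Li, Lin, Wu and Zhou \cite{LLWZ} recently removed this defect for semilinear parabolic equations. For two levels, with an exact fine propagator and a linearly implicit coarse one, they obtain the linear convergence factor up to a term that vanishes with the coarse step. To our knowledge, a rate independent of the number of levels has not been proved for the MGRIT V-cycle, even for the scalar linear equation.

There are three difficulties. First, the usual argument that passes from two levels to many \cite{Hack} loses a constant factor on each level, and for this reason it needs a W-cycle. Second, the Euclidean norm of the V-cycle error propagator is unbounded in the number of levels (Remark~\ref{rem:l2}). Third, a nonlinear term perturbs the cycle on every level, and these perturbations must not add up.

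The first two difficulties disappear if one works in the maximum norm in time and uses that a given spatial mode is poorly approximated only on the few levels whose step is close to its decay time. For the third, we show that the nonlinear terms cancel to leading order in the FAS right-hand side, and that the remainders are summable over the levels. Our main results are as follows.
\begin{enumerate}
\item For the Dahlquist equation with real decay rate, the V-cycle converges uniformly, with explicit bounds for Backward Euler and for all Radau~IIA methods (Theorems~\ref{th:BE} and~\ref{th:radau}).
\item For general stiffly accurate L-stable methods, a fixed amount of relaxation gives uniform convergence on a sector of the complex plane if and only if the sector stays away from the imaginary axis (Theorem~\ref{th:sector}).
\item For nonlinear parabolic problems, the FAS V-cycle converges at every rate larger than the Dahlquist rate, uniformly in $N$ and in the number of levels, provided the coarsest step is below a fixed threshold. The Dahlquist rate cannot be improved (Theorem~\ref{th:main}).
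\end{enumerate}
The choice of norm in the third result follows the idea of Da Prato and Grisvard \cite{DPG} that real interpolation spaces have maximal regularity in the maximum norm in time. This idea was applied to sequential time stepping in \cite{GOPT}.

In Section~\ref{sec:cycle} we describe the algorithm and derive its error recursion. Section~\ref{sec:dahl} treats the Dahlquist equation. Section~\ref{sec:nonlin} states the nonlinear theorem and applies it to two classes of equations. Section~\ref{sec:comp} compares costs, and Section~\ref{sec:concl} concludes. The longer proofs are given in the appendices.

\section{Writing multi-level MGRIT as a recursion}\label{sec:cycle}

We consider the initial value problem
\begin{equation}\label{eq:ivp}
u'=F(t,u),\quad t\in(0,T],\qquad u(0)=u_0 .
\end{equation}

\subsection{Time grids and propagators}

Fix a coarsening factor $m\ge2$. Let $L\ge1$, and let $N$ be a multiple of $m^L$. Level $\ell\in\{0,\dots,L\}$ has $N_\ell:=N/m^\ell$ steps of size $\tau_\ell:=T/N_\ell$.

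\begin{definition}[propagator]
To each level $\ell\ge0$ we assign a stiffly accurate Runge--Kutta method, with $M\times M$ matrix $\mQ=(q_{ik})$ and nodes $c_i\in[0,1]$. The \emph{propagator} for the step starting at $t=(n-1)\tau_\ell$ is
\begin{equation}\label{eq:RK}
\Phi_{\ell,n}(x):=Y_M,\qquad Y_i=x+\tau_\ell\sum_{k=1}^Mq_{ik}F(t+c_k\tau_\ell,Y_k),\quad i=1,\dots,M.
\end{equation}
The \emph{stability function} $R_\ell(z)$ is the last entry of $(\mI+z\mQ)^{-1}\ones$, where $\ones:=[1,\dots,1]^T$. The \emph{fine solution} is given by $u_n=\Phi_{0,n}(u_{n-1})$.
\end{definition}

From now on $u(t)$ denotes the fine solution, so that $u(n\tau_0)=u_n$. The following assumption is in force throughout.

\begin{assumption}\label{ass:RK}
The methods are taken from a finite set. For each of them, $\sum_kq_{Mk}=1$ and $\mQ$ is invertible. For $\operatorname{Re}z\ge0$, the matrix $\mI+z\mQ$ is invertible and $|R_\ell(z)|\le1$.
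\end{assumption}

With our sign convention, $R_\ell(z)=1-z+O(z^2)$ at zero and $R_\ell(z)=O(1/z)$ at infinity. Backward Euler and all Radau~IIA and Lobatto~IIIC methods are admissible \cite[Chap.~IV]{HW}.

\subsection{Description of the algorithm}

On level $\ell$ one considers problems $v_n=\Phi_{\ell,n}(v_{n-1})+g_n$, $1\le n\le N_\ell$. The value with index $0$ is always $u_0$. A \emph{sweep} over the $n$th coarse interval, started from $x$, computes
\begin{equation}\label{eq:sweep}
x^0:=x,\qquad x^i:=\Phi_{\ell,m(n-1)+i}(x^{i-1})+g_{m(n-1)+i},\qquad \F_n(x):=x^m .
\end{equation}

\begin{definition}[V-cycle]\label{def:V}
Let $\nu\ge0$. The cycle $\mathcal V_\ell(v,g)$ maps a guess $v$ and a right-hand side $g$ to a new approximation $w$. For $\ell=L$ it solves the problem sequentially. For $\ell<L$ it performs the following steps.
\begin{enumerate}
\item \emph{Relaxation.} Set $v^c_n:=v_{mn}$. Then, $\nu$ times, replace $v_n^c$ by $\F_n(v^c_{n-1})$ simultaneously for all $n\ge1$.
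\item \emph{Coarse right-hand side.} Set $g^c_n:=\F_n(v^c_{n-1})-\Phi_{\ell+1,n}(v^c_{n-1})$.
\item \emph{Coarse cycle.} Set $w^c:=\mathcal V_{\ell+1}(v^c,g^c)$.
\item \emph{Interpolation.} Set $w_{mn}:=w^c_n$. In the $n$th coarse interval, take as the remaining values $x^1,\dots,x^{m-1}$ from the sweep started at $w^c_{n-1}$.
\end{enumerate}
The MGRIT iteration is $u^{k+1}:=\mathcal V_0(u^k,0)$.
\end{definition}

This is the standard FAS form of MGRIT \cite{FFKMS,FMOS}. The case $\nu=0$ is F-relaxation and $\nu=1$ is FCF-relaxation. For $L=1$ and $\nu=0$ one obtains \Parareal.

\subsection{Error recursion for the Dahlquist equation}

Let $F(t,u)=-\lambda u$ with $\operatorname{Re}\lambda\ge0$, and put
\[
z:=\lambda\tau_0,\qquad z_\ell:=m^\ell z,\qquad r_\ell:=R_\ell(z_\ell).
\]
Errors on level $\ell$ are vectors indexed by $1,\dots,N_\ell$, and entries with index $\le0$ are zero. Up to the end of Section~\ref{sec:dahl}, $\norm\cdot$ is the maximum norm or the induced matrix norm. We define shift, injection and interpolation by
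\[
(\mS v)_n:=v_{n-1},\qquad(\mJ v)_n:=v_{mn},\qquad(\mP_\ell v)_{mn+i}:=r_\ell^iv_n\quad(0\le i<m).
\]
Each has norm at most one. We also set
\[
\mA_\ell:=\mI-r_\ell\mS,\qquad \mZ_\ell:=(r_\ell^m\mS)^\nu\mJ,\qquad \mK_\ell:=(r_\ell^m-r_{\ell+1})\mA_{\ell+1}^{-1}\mS .
\]
The matrix $\mK_\ell$ describes \Parareal{} between the levels $\ell$ and $\ell+1$. It multiplies the generating function $\sum_nv_n\zeta^n$ by $(r_\ell^m-r_{\ell+1})\zeta/(1-r_{\ell+1}\zeta)$, cf.\ \cite{GLRS}. If $|r_{\ell+1}|<1$, summing the moduli of the coefficients gives the two-level bound of \cite{GV},
\begin{equation}\label{eq:rho}
\norm{\mK_\ell}\le\rho_\ell:=\frac{|r_\ell^m-r_{\ell+1}|}{1-|r_{\ell+1}|}.
\end{equation}

\begin{lemma}\label{lem:rec}
The error propagation matrices of the cycles $\mathcal V_\ell$ satisfy $\mE_L=0$ and
\begin{equation}\label{eq:rec}
\mE_\ell=\mP_\ell\bigl[\mK_\ell+\mE_{\ell+1}(\mI-\mK_\ell)\bigr]\mZ_\ell .
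\end{equation}
In particular, if $|r_{\ell+1}|<1$, then
\begin{equation}\label{eq:recnorm}
\norm{\mE_\ell}\le|r_\ell|^{m\nu}\bigl[\rho_\ell+(1+\rho_\ell)\norm{\mE_{\ell+1}}\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ and $x^c$ be the exact solutions for the right-hand sides $g$ and $g^c$. Since $x_{mn}=\F_n(x_{m(n-1)})$ and $\F_n$ is affine with slope $r_\ell^m$, relaxation gives $e^c:=v^c-\mJ x=\mZ_\ell(v-x)$. Step~2 gives $\mA_{\ell+1}(x^c-\mJ x)=(r_\ell^m-r_{\ell+1})\mS e^c$, that is, $x^c-\mJ x=\mK_\ell e^c$. Hence
\[
w^c-x^c=\mE_{\ell+1}(v^c-x^c)=\mE_{\ell+1}(\mI-\mK_\ell)e^c .
\]
Finally, $w-x=\mP_\ell(w^c-\mJ x)$.
\end{proof}

Formula \eqref{eq:rec} is the usual multigrid recursion \cite{Hack}. Expanded forms for MGRIT are given in \cite{HSNRFS}, and a modewise estimate in the maximum norm in time is used for three levels in \cite{ZX}. We write $\mE=\mE(z):=\mE_0$. Unrolling \eqref{eq:rec} gives
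\begin{equation}\label{eq:unroll}
\mE=\sum_{\ell=0}^{L-1}\mP_0\cdots\mP_\ell\,\mK_\ell\mZ_\ell\,(\mI-\mK_{\ell-1})\mZ_{\ell-1}\cdots(\mI-\mK_0)\mZ_0 .
\end{equation}
This matrix is strictly lower triangular, so its spectral radius is zero and carries no information. We use the following quantity instead.

\begin{definition}[uniform rate]
For a subset $\Sigma$ of the closed right half plane, let
\[
\eta(\Sigma):=\inf_{k\ge1}\Bigl(\sup_{z\in\Sigma}\ \sup_{L,N}\norm{\mE(z)^k}\Bigr)^{1/k}.
\]
The \emph{Dahlquist rate} of the V-cycle is $\eta_*:=\eta((0,\infty))$.
\end{definition}

If $\norm{\mE}$ is uniformly bounded and $q>\eta(\Sigma)$, then $\norm{\mE^k}\le Cq^k$ for all $k$, $L$, $N$ and $z\in\Sigma$. No such bound holds for $q<\eta(\Sigma)$.

\section{Convergence for the Dahlquist equation}\label{sec:dahl}

\subsection{Parabolic and hyperbolic problems}

For $\varphi<\pi/2$, let $\Sigma_\varphi:=\{z\ne0:|\arg z|\le\varphi\}$. There are $c,C>0$ such that, on $\Sigma_\varphi$,
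\begin{equation}\label{eq:Rbounds}
|R_\ell(z)|\le\frac1{1+c|z|},\qquad|R_\ell(z)^m-R_{\ell+1}(mz)|\le C\min(|z|^2,|z|^{-1}).
\end{equation}
Near zero and near infinity these bounds follow from the expansions of $R_\ell$. On the remaining compact set we use that $|R_\ell|<1$ in the open half plane, by the maximum principle.

\begin{theorem}\label{th:sector}
\textup{(i)} For $\varphi<\pi/2$ there is a constant $C$, depending only on $\varphi$, $m$ and the methods, such that $\norm{\mE(z)}\le C/(\nu+1)$ for all $z\in\Sigma_\varphi$ and all $\nu$, $L$, $N$.

\textup{(ii)} For every $m$, every $\nu$ and every choice of methods, $\eta(i\mathbb R)\ge1$.
\end{theorem}

\begin{proof}
(i) By \eqref{eq:Rbounds}, $\rho_\ell\le C\min(|z_\ell|,|z_\ell|^{-1})$. The $z_\ell$ form a geometric sequence, so $\sum_\ell\rho_\ell$ and $\prod_\ell(1+\rho_\ell)$ are bounded independently of $z$ and $L$. Then \eqref{eq:unroll} gives $\norm{\mE}\le C\sum_\ell\rho_\ell|r_\ell|^{m\nu}$. This settles the case $\nu=0$. For $\nu\ge1$, the sum is at most $C\sum_\ell|z_\ell|(1+c\nu|z_\ell|)^{-2}\le C/\nu$.

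(ii) In this part the constants may depend on $\nu$. Choose a real $y$ with $|R_\ell(iy)|\le1/2$ for all $\ell$, and take $z=iym^{-L}$ and $N=m^{2L}$. Let $\mB_\ell g:=\mathcal V_\ell(0,g)$ with $u_0=0$. The cycle is linear and leaves the exact solution unchanged, so
\[
\mathcal V_\ell(v,g)=v+\mB_\ell(g-\mA_\ell v),\qquad\mE_\ell=\mI-\mB_\ell\mA_\ell .
\]
Put $\hat g_n:=\F_n(0)$, so that $\norm{\hat g}\le m\norm g$. For $v=0$ we have $v^c=\sum_{0\le k<\nu}(r_\ell^m\mS)^k\hat g$ and $g^c-\mA_{\ell+1}v^c=(r_\ell^m\mS)^\nu\hat g$. Therefore $\norm{\mB_\ell}\le m\norm{\mB_{\ell+1}}+m(\nu+1)$. Since $\norm{\mB_L}\le2$, we get $\norm{\mB_\ell}\le Cm^{L-\ell}$.

The bracket in \eqref{eq:rec} equals $\mE_{\ell+1}+(r_\ell^m-r_{\ell+1})\mB_{\ell+1}\mS$, and $|r_\ell^m-r_{\ell+1}|\le Cm^{2(\ell-L)}$. Hence $\norm{\mE}\le C\sum_\ell m^{\ell-L}\le C$.

Now take $e_n:=(n/N)\exp(-nz)$. Then $\norm e=1$ and
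\[
\norm{\mA_0e}\le N^{-1}+|\exp(-z)-r_0|\le Cm^{-2L}.
\]
It follows that $\norm{e-\mE e}=\norm{\mB_0\mA_0e}\le Cm^{-L}$, and so $\norm{e-\mE^ke}\le C_km^{-L}$. Letting $L\to\infty$ shows that the supremum in the definition of $\eta(i\mathbb R)$ is at least one for every $k$.
\end{proof}

Thus $\eta_*<1$ for any admissible methods once $\nu$ is large enough. We next show that the values of $\nu$ used in practice suffice for the most common methods.

\subsection{Backward Euler}

\begin{theorem}\label{th:BE}
Use Backward Euler on all levels. For all $z>0$, $L$ and $N$, the following hold.
\begin{enumerate}
\item[\textup{(a)}] If $\nu\ge1$, then $\norm{\mE}\le1/(2\nu+3)$ for every $m\ge2$.
\item[\textup{(b)}] If $\nu=0$ and $m\ge3$, then $\norm{\mE}\le1-\dfrac{m-2}{2m(m+2)}$.
\item[\textup{(c)}] If $\nu=0$ and $m=2$, then $\norm{\mE}\le1$ and $\norm{\mE^2}\le143/144$.
\end{enumerate}
In particular, $\eta_*<1$ for all $m\ge2$ and $\nu\ge0$.
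\end{theorem}

\begin{proof}
On level $\ell$, write
\[
r:=r_\ell=\frac1{1+z_\ell},\qquad r_c:=r_{\ell+1}=\frac1{1+mz_\ell},\qquad y:=r^{m-1},\qquad s:=\frac1m\sum_{i=0}^{m-1}r^i .
\]
We have $r^m\le r_c$, $1-r^m=mz_\ell rs$ and $1-r_c=mz_\ell r_c$. Therefore
\begin{equation}\label{eq:BEid}
1+\rho_\ell=\frac{rs}{r_c},\qquad\rho_\ell=r(s-y),\qquad
\Delta_\ell:=1+y-2s=\frac1m\sum_{i=0}^{m-1}(1-r^i)(1-r^{m-1-i})\ge0 .
\end{equation}

(a) We prove $\norm{\mE_\ell}\le r_\ell^2/(2\nu+3)$ by downward induction on $\ell$. By \eqref{eq:recnorm}, \eqref{eq:BEid} and $r^{m\nu}\le ry^\nu$, it suffices to show that
\begin{equation}\label{eq:BEgoal}
y^\nu\bigl[(2\nu+3)(s-y)+sr_c\bigr]\le1 .
\end{equation}
We have $s\le(1+y)/2$. Moreover, $mz_\ell\ge\log(1/y)\ge2(1-y)/(1+y)$, so $r_c\le(1+y)/(3-y)$. Using the identity
\[
y\Bigl[\frac{5(1-y)}2+\frac{(1+y)^2}{2(3-y)}\Bigr]=1-\frac{3(1-y)^3}{3-y},
\]
we bound the left side of \eqref{eq:BEgoal} by $y^{\nu-1}[1+(\nu-1)(1-y)]\le[y(2-y)]^{\nu-1}\le1$.

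(b) Let $\psi(z):=(2+z)/(1+z)$, which decreases from $2$ to $1$ on $(0,\infty)$. By \eqref{eq:BEid},
\[
(1+\rho_\ell)\psi(z_{\ell+1})=rs(2+mz_\ell)=1+r(2s-y)=\psi(z_\ell)\Bigl(1-\frac{\Delta_\ell}{2+z_\ell}\Bigr).
\]
These quantities make sense for all $\ell\in\mathbb Z$. Put $\pi_\ell:=\prod_{0\le i<\ell}(1+\rho_i)$. Then \eqref{eq:recnorm} and telescoping give
\begin{equation}\label{eq:tele}
1+\norm{\mE}\le\pi_L\le\prod_{\ell\in\mathbb Z}(1+\rho_\ell)=2\prod_{\ell\in\mathbb Z}\Bigl(1-\frac{\Delta_\ell}{2+z_\ell}\Bigr).
\end{equation}
For the index $\ell\in\mathbb Z$ with $1\le z_\ell<m$ we have $r\le1/2$, and hence $\Delta_\ell\ge(m-2)/(4m)$. Keeping only this factor proves (b).

(c) Now $\Delta_\ell=0$, so $\pi_\ell=\psi(z_0)/\psi(z_\ell)\le2$ and $\norm{\mE}\le1$. If $z_0\ge1$ or $z_L\le2$, then $\pi_L\le3/2$ and $\norm{\mE}\le1/2$. Otherwise there is a level $p$ with $1\le p<L$ and $1\le z_p<2$. For this level,
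\[
\pi_p\le\tfrac32,\qquad\tfrac13<r_p\le\tfrac12,\qquad\rho_{p-1}=\tfrac12r_{p-1}(1-r_{p-1})\ge\tfrac19 .
\]
The matrices $-\mK_\ell$ are entrywise nonnegative, and by \eqref{eq:unroll} so is $-\mE$. Thus $v:=-\mE\ones$ satisfies $0\le v\le1$ and $\norm{\mE^2}=\norm{\mE v}$.

The $\ell$th term in \eqref{eq:unroll} has norm at most $\pi_{\ell+1}-\pi_\ell$. If $n$ is an odd multiple of $2^p$, then row $n$ of each term with $\ell\ge p$ contains an additional factor $r_p$, which comes from $\mP_p$. For these $n$,
\[
v_n\le(\pi_p-1)+\tfrac12(\pi_L-\pi_p)\le\tfrac34 .
\]
Next, multiply out all factors $\mI-\mK_i$ in \eqref{eq:unroll}. Each resulting term is bounded by a product of the numbers $\rho_i$, and these products add up to $\pi_L-1\le1$. One of the terms is $\mP_0\cdots\mP_{p-1}\mK_{p-1}\mJ^p$, with bound $\rho_{p-1}$.

The matrix $-\mK_{p-1}/\rho_{p-1}$ is the convolution with the weights $(1-r_p)r_p^{i-1}$, $i\ge1$. These weights sum to one, and each parity class of $i$ has total weight at least $r_p/(1+r_p)\ge1/4$. The odd entries of $\mJ^pv$ are at most $3/4$. So this term maps $v$ to a vector of norm at most $\frac{15}{16}\rho_{p-1}$. We conclude that $\norm{\mE v}\le1-\rho_{p-1}/16\le143/144$.
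\end{proof}

The V-cycle with F-relaxation has been regarded as not scalable \cite{FFKMS,HSNRFS}. Parts (b) and (c) show that the number of cycles needed for a given error reduction in the maximum norm is in fact bounded. We have not tried to optimize these two constants.

\begin{remark}[the Euclidean norm]\label{rem:l2}
Take Backward Euler, $z=m^{-L}$ and $N\ge(2\nu+3)m^L$. By \eqref{eq:unroll}, $-\mE$ dominates the nonnegative matrix $-\mP_0\cdots\mP_{L-1}\mK_{L-1}\mZ_{L-1}\cdots\mZ_0$ entrywise. Row $2\nu+1$ of $\mZ_{L-1}\cdots\mZ_0$ has an entry of size at least $\exp(-2\nu)$. The subdiagonal entries of $-\mK_{L-1}$ equal $\frac12-(1+\frac1m)^{-m}\ge\frac1{18}$. The interpolations then copy the result to $m^L$ rows, with weights at least $\exp(-1)$. Hence
\[
\norm{\mE}_2\ge\tfrac1{18}\exp(-2\nu-1)\,m^{L/2}.
\]
Level-independent convergence therefore cannot be obtained by bounding $\norm{\mE}_2$.
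\end{remark}

\subsection{Collocation methods}

\begin{theorem}\label{th:radau}
On each level, use a Radau~IIA method with $M\ge2$ stages, where $M$ may depend on the level. If $\nu\ge1$, then $\norm{\mE}\le1/(4\nu-1)$ for all $z>0$, $m\ge2$, $L$ and $N$.
\end{theorem}

\begin{proof}
The stability function is the $(M-1,M)$ Pad\'e approximant of $\exp(-z)$ \cite[Chap.~IV]{HW}. With $w(t):=\exp(-t)t^{M-1}(t+z)^M$, its classical integral form is
\[
R(z)=\frac{\int_0^\infty\exp(-t)t^M(t-z)^{M-1}dt}{\int_0^\infty w\,dt},\qquad
R(z)-\exp(-z)=\frac{\int_0^z\exp(-t)t^M(t-z)^{M-1}dt}{\int_0^\infty w\,dt}.
\]
The second formula follows from the first by shifting $t$ by $z$. For $0<t<z$, the modulus of its integrand is $w(t)s(1-2s)^{M-1}\le w(t)/8$, where $s:=t/(t+z)$. Since $w(t)/(t\exp(-t))$ is increasing,
\[
\frac{\int_0^zw\,dt}{\int_0^\infty w\,dt}\le\int_0^zt\exp(-t)\,dt\le(1-\exp(-z))^2 .
\]
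So, for every $M\ge2$,
\begin{equation}\label{eq:pade}
|R(z)-\exp(-z)|\le\tfrac18(1-\exp(-z))^2 .
\end{equation}

Let $G(p):=p+(1-p)^2/8$. For $p,p'\in[0,1]$,
\[
G(pp')-G(p)G(p')=\tfrac18(1-p)(1-p')(1+pp')-\tfrac1{64}(1-p)^2(1-p')^2\ge0 .
\]
Put $p:=\exp(-z_\ell)$, $P:=p^m$ and $\gamma:=G(P)$. By \eqref{eq:pade} and the binomial theorem,
\[
|r_\ell^m-P|\le G(p)^m-p^m\le\tfrac18(1-P)^2 .
\]
The same bound holds for $|r_{\ell+1}-P|$. Thus $|r_\ell|^m$ and $|r_{\ell+1}|$ are at most $\gamma$, and $\rho_\ell\le(1-P)^2/(4(1-\gamma))$. As $1-\gamma=(1-P)(7+P)/8$, we obtain
\[
\frac{\gamma\rho_\ell}{1-\gamma}\le\frac{2(1+6P+P^2)}{(7+P)^2}\le\frac14 .
\]
The last inequality is equivalent to $(1-P)(41+7P)\ge0$. It follows that $4\nu\gamma^\nu\rho_\ell\le\nu\gamma^{\nu-1}(1-\gamma)\le1-\gamma^\nu$. With $a:=1/(4\nu-1)$, this reads $\gamma^\nu[\rho_\ell+(1+\rho_\ell)a]\le a$. Downward induction in \eqref{eq:recnorm} completes the proof.
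\end{proof}

\begin{remark}
Consider $u'+Au=g(t)$ with a symmetric positive definite matrix $A$, and let $\phi_i$ be orthonormal eigenvectors. Theorems~\ref{th:BE} and~\ref{th:radau} apply to each mode. Their bounds therefore hold unchanged in the norm $(\sum_i\max_n|(e_n,\phi_i)|^2)^{1/2}$, with no restriction on $A$, $T$ or $\tau_L$.
\end{remark}

\section{Convergence for nonlinear parabolic problems}\label{sec:nonlin}

\subsection{Norms and assumptions}

\begin{definition}[dyadic norms]
Let $A\ge I$ be a self-adjoint operator on a Hilbert space $H$, and fix $\sigma\in\mathbb R$. For $j\ge0$, let $\lambda_j:=2^j$, and let $\Pi_j$ be the spectral projection of $A$ for the interval $[\lambda_j,2\lambda_j)$. We set
\[
\blk x:=\lambda_j^\sigma\norm{\Pi_jx}_H,\qquad|x|_s:=\sup_{j\ge0}\lambda_j^s\blk x .
\]
The Banach space of formal series $x=\sum_j\Pi_jx$ with $|x|_s<\infty$ is denoted by $X_s$.
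\end{definition}

For an elliptic operator the $X_s$ are Besov spaces, and $A$ maps $X_s$ to $X_{s-1}$. Errors will be measured in $X_0$. The next assumption says that, on short time intervals, $F$ differs from a linear operator $-A$ by a small term of the same order and by terms of lower order, which may be large.

\begin{assumption}\label{ass:par}
The fine solution exists. There are $\sigma$, $\delta\in(0,\frac12]$ and a Banach space $X$ such that, for every $\varepsilon\in(0,1)$, there are $\Lambda\ge1$, $T_0\in(0,1]$ and $d\in(0,\infty]$ with the following property.

For each fine grid time $\bar t$ there is a self-adjoint $A\ge I$ with $X_0=X$ and $\Lambda^{-1}\norm x_X\le|x|_0\le\Lambda\norm x_X$. Put
\[
f(t,v):=F(t,v)+Av,\qquad\kappa_j:=\varepsilon+\Lambda\lambda_j^{-\delta},\qquad\mathcal B:=\{v\in X:|v-u(\bar t)|_0\le d\}.
\]
For all times in $[\bar t,\bar t+T_0]\cap[0,T]$, all arguments of $f$ in $\mathcal B$ and all $j$, the following hold.
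\begin{enumerate}
\item[(A1)] For fine grid times $t',t''$ and any $t$,
\[
|u(t')|_\delta\le\Lambda,\qquad|F(t,u(t'))|_{\delta-1}\le\Lambda,\qquad|u(t')-u(t'')|_0\le\Lambda|t'-t''|^\delta .
\]
The stage values of the fine step from $t'$ satisfy $|Y_i-u(t')|_0\le\Lambda\tau_0^\delta$.
\item[(A2)] $\blk{f(t,v+y)-f(t,v)}\le\kappa_j\lambda_j^{1-s}|y|_s$ for $s=0$ and $s=-\delta$.
\item[(A3)] $\blk{f(t,v+y)-f(t,v)}\le\lambda_j^{1-\delta}\bigl(\kappa_j|y|_\delta+\Lambda(1+|v|_\delta)|y|_0\bigr)$ for $v,y\in X_\delta$.
\item[(A4)] $|f(t,v+y)-f(t,v)-f(t',v'+y)+f(t',v')|_{-1}\le\Lambda\bigl(|t-t'|^\delta+|v-v'|_0\bigr)|y|_0$.
\end{enumerate}
\end{assumption}

By the \emph{constants of the problem} we mean $T$, $\delta$ and the map $\varepsilon\mapsto(\Lambda,T_0,d)$. They contain no upper bound on $A$. If the stage equations \eqref{eq:RK} have several solutions, we always take the one in $\mathcal B$. Its existence and uniqueness are part of the proof.

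\subsection{Error bound for the nonlinear V-cycle}

\begin{theorem}\label{th:main}
Let Assumption~\ref{ass:par} hold, and let $\eta_*<q<1$. There are positive constants $\tau_*$, $d_*$ and $C_*$, depending only on $q$, $m$, $\nu$, the methods and the constants of the problem, with the following property. For all $N$ and $L$ with $\tau_L\le\tau_*$, and every initial guess with $\max_n\norm{u_n^0-u_n}_X\le d_*$, the MGRIT iterates are well defined and
\begin{equation}\label{eq:main}
\max_n\norm{u^k_n-u_n}_X\le C_*\,q^k\max_n\norm{u^0_n-u_n}_X,\qquad k\ge0 .
\end{equation}
If $d=\infty$ for every $\varepsilon$, then one can take $d_*=\infty$. The corresponding statement is false for every $q<\eta_*$.
\end{theorem}

For FCF-relaxation, any $q>1/5$ is thus admissible with Backward Euler, and any $q>1/3$ with the other Radau~IIA methods. The threshold $\tau_*$ does not depend on $N$, so the coarsest grid can keep a fixed number of points as $N\to\infty$.

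The proof compares the nonlinear cycle, on a short time window, with the linear cycle for the frozen operator $A$. A direct estimate would produce one perturbation of size $\varepsilon$ on each level. We show that level $\ell$ perturbs the $j$th spectral band only by a multiple of
\[
\kappa_j\min\bigl((\tau_\ell\lambda_j)^\delta,(\tau_\ell\lambda_j)^{-\delta}\bigr)+O(\tau_\ell^\delta),
\]
which is summable over $\ell$, uniformly in $j$. For $\tau_\ell\lambda_j\ge1$ this comes from the smoothing effect of an implicit step. For $\tau_\ell\lambda_j<1$ it comes from a cancellation in step~2 of the cycle. The complete proof is in Appendix~\ref{ap:main}. The next two propositions, proved in Appendix~\ref{ap:ex}, verify the assumption for standard classes of equations.

\subsection{Example with semilinear equations}

Let $A\ge I$ be self-adjoint on $H$, let $0\le\alpha<1$ and $V:=D(A^\alpha)$, and consider
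\[
u'+Au=f(t,u),\qquad u_0\in D(A).
\]
We assume that $f:[0,T]\times V\to H$ is differentiable in its second argument, with
\begin{equation}\label{eq:semi}
\begin{gathered}
\norm{f(t,0)}_H\le\Lambda_0,\qquad\norm{f'(t,v)}_{V\to H}\le\Lambda_0,\\
\norm{f'(t,v)-f'(t',v')}_{V\to H}\le\Lambda_0\bigl(|t-t'|+\norm{v-v'}_V\bigr).
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:semi}
For $\tau_0$ small enough, Assumption~\ref{ass:par} holds with $d=\infty$ and $D(A)\subset X\subset V$. The bound on $\tau_0$ and the constants depend only on $\alpha$, $\Lambda_0$, $T$, $\norm{Au_0}_H$ and the fine method.

If \eqref{eq:semi} holds only on bounded subsets of $V$, and the stage values of the fine solution are bounded in $V$, then Assumption~\ref{ass:par} holds with $d=1$. The constants then also depend on this bound.
\end{proposition}

As an example, take
\[
u_t=\nabla\cdot(a(x)\nabla u)+b(t,x)\cdot\nabla u+g(u)
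\]
on a bounded domain of dimension at most three, with homogeneous Dirichlet conditions. Let $a$ be bounded, symmetric and uniformly positive definite, let $b$ be bounded and Lipschitz in $t$, and let $g'$ and $g''$ be bounded. Then \eqref{eq:semi} holds with $\alpha=1/2$, because $V=H^1_0\subset L^4$. So \eqref{eq:main} holds for \emph{every} initial guess in $X$. The same constants serve for every conforming Galerkin discretization in space, if $u_0$ is replaced by its Ritz projection. The estimate is therefore independent of the spatial mesh.

The local version covers the Allen--Cahn equation, with $\alpha=1/2$. It also covers the Navier--Stokes equations on smooth bounded domains in two and three dimensions, with $3/4<\alpha<1$ as in \cite{Henry}, as long as the discrete solution stays bounded in $V$.

\subsection{Example with quasilinear and fully nonlinear equations}

On the torus $\mathbb T^D$, consider the scalar equation
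\begin{equation}\label{eq:fully}
u_t=\mathcal G(t,x,u,\nabla u,\nabla^2u)
\end{equation}
with a smooth function $\mathcal G$.

\begin{proposition}\label{prop:fully}
Suppose that the fine solution and its stage values are bounded by $\Lambda_0$ in $C^{2D+5}(\mathbb T^D)$. Suppose also that the symmetric matrix $\partial\mathcal G/\partial(\nabla^2u)$ is bounded below by $\Lambda_0^{-1}I$ along the fine solution. Then Assumption~\ref{ass:par} holds with the Besov space $X=B^{2D+2}_{2,\infty}(\mathbb T^D)$. The constants depend only on $\mathcal G$, $\Lambda_0$, $T$ and the fine method.
\end{proposition}

The hypotheses concern only the sequential solution, which must be smooth and uniformly parabolic. The nonlinearity need not be small or monotone.

\section{Comparison with sequential and two-level integration}\label{sec:comp}

We count one evaluation of a propagator as one unit of cost. The \emph{depth} of a computation is the largest number of evaluations that must be done one after the other.

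\begin{corollary}\label{cor:cost}
In the setting of Theorem~\ref{th:main}, let $N$ be a power of $m$ with $mT/N\le\tau_*$, and take the largest $L$ with $\tau_L\le\tau_*$. For $0<\mathrm{tol}\le1/2$, MGRIT reduces the error by the factor $\mathrm{tol}$ with
\[
\text{work }\ O\bigl(N\log(1/\mathrm{tol})\bigr)\qquad\text{and}\qquad\text{depth }\ O\bigl(\log N\,\log(1/\mathrm{tol})\bigr).
\]
The implied constants have the same dependence as $C_*$.
\end{corollary}

\begin{proof}
On a level $\ell<L$, steps 1, 2 and 4 use $\nu m$, $m+1$ and $m-1$ evaluations per coarse interval. Different intervals are treated concurrently. One cycle therefore has work at most $2(\nu+2)N$ and depth at most $(\nu+2)mL+N_L$. Here $L\le\log_mN$ and $N_L\le\max(1,mT/\tau_*)$. By \eqref{eq:main}, $O(\log(1/\mathrm{tol}))$ cycles suffice.
\end{proof}

Sequential time stepping has work and depth $N$. A two-level iteration has depth of order $m+N/m\ge2\sqrt N$, however $m$ is chosen. For a fixed error reduction, the V-cycle keeps the work within a constant factor of sequential time stepping and has depth $O(\log N)$.

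\begin{remark}
This count ignores communication, and it ignores that the stage equations may be harder to solve on coarse levels \cite{FMOS}. It describes the scaling in $N$ and does not predict the speedup on a given machine.
\end{remark}

\section{Conclusion}\label{sec:concl}

The MGRIT V-cycle converges for parabolic problems at a rate that does not depend on the number of levels. One scalar quantity, the Dahlquist rate $\eta_*$, governs linear, semilinear and fully nonlinear equations. For this algorithm, that justifies the practice of choosing integrators and relaxation schemes by studying the Dahlquist equation. For oscillatory problems, coarse propagators obtained by enlarging the step of a method satisfying Assumption~\ref{ass:RK} cannot give a uniform rate.

Several questions remain. Our proof gives constants $C_*$ and $1/d_*$ that grow exponentially with $T$, and we do not know whether this can be avoided for exponentially stable solutions. For quasilinear and fully nonlinear equations, convergence is proved only from a neighborhood of fixed size. We have also assumed uniform time grids, a self-adjoint principal part, exact stage solves and no coarsening in space. Allowing inexact stage solves would be a first step towards a similar theorem for multi-level methods based on deferred corrections.

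\appendix

\section{Proof of Theorem~\ref{th:main}}\label{ap:main}

In this appendix, $C$ denotes constants that depend only on $q$, $m$, $\nu$, $\delta$ and the methods. Constants $C_\Lambda$ may also depend on $\Lambda$. The parameters are chosen in the following order. First, $\varepsilon$ is taken small in terms of the constants $C$. This fixes $\Lambda$ and $d$. Then $T_0$ is decreased until
\begin{equation}\label{eq:T0}
C_\Lambda T_0^\delta\le\min(\varepsilon,d/4)
\end{equation}
holds for $\Lambda$ itself and for the finitely many constants $C_\Lambda$ in Sections~\ref{ap:step} and~\ref{ap:window}. Finally, we set $\tau_*:=T_0$.

A \emph{window} is a time interval of length at most $T_0$ whose end points lie on the coarsest grid. In a window we use the operator $A$ and the norms that belong to its left end point $\bar t$. The norm of a vector of stage values is the maximum over its components. We set
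\[
\chi(z):=\min(1,z),\qquad\omega(z):=\min(z^\delta,z^{-\delta}),\qquad\theta_j(\tau):=\kappa_j\omega(\tau\lambda_j)+C_\Lambda\tau^\delta,
\]
with $C_\Lambda$ large enough. For $\tau\le T_0$, \eqref{eq:T0} gives
\begin{equation}\label{eq:small}
\kappa_j\chi(\tau\lambda_j)\le\kappa_j\chi(\tau\lambda_j)^\delta\le\varepsilon+\Lambda\tau^\delta\le2\varepsilon .
\end{equation}
Summing geometric series, we obtain for all $j$ and $L$
\begin{equation}\label{eq:sum}
\sum_{\ell=0}^L\theta_j(\tau_\ell)\le C\kappa_j\chi(T_0\lambda_j)^\delta+C_\Lambda T_0^\delta\le C\varepsilon .
\end{equation}

\subsection{One step and one coarse right-hand side}\label{ap:step}

Let $\mW(z):=(\mI+z\mQ)^{-1}$. By Assumption~\ref{ass:RK}, $\norm{\mW(z)}\le C/(1+z)$ and $\norm{\mW(z)-\mI}\le C\chi(z)$ for $z\ge0$. Write $\mW:=\mW(\tau A)$ and $z:=\tau\lambda_j$. On the range of $\Pi_j$ we then have
\begin{equation}\label{eq:W}
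\norm{\mW}\le\frac C{1+z},\qquad\norm{\mW-\mI}\le C\chi(z),\qquad\norm{\tau\mW\mQ}\le\frac{C\chi(z)}{\lambda_j}.
\end{equation}
Let $b_1(z),\dots,b_M(z)$ be the last row of $\mW(z)\mQ$. Note that $\sum_ib_i(0)=1$.

\begin{lemma}\label{lem:step}
Consider a step of size $\tau=\tau_\ell$ inside a window, with initial time $t$ and stage times $t_i$. There is $d_1=d/C$ such that the following holds for $|x|_0\le d_1$. The stage equations with inputs $u(t)$ and $u(t)+x$ have unique solutions $Y^*$ and $Y^*+y$ in $\mathcal B^M$, and $y$ depends continuously on $x$. With $h_i:=f(t_i,Y_i^*+y_i)-f(t_i,Y_i^*)$, we have
\begin{equation}\label{eq:phi}
\phi_{\ell,n}(x):=\Phi_{\ell,n}(u(t)+x)-\Phi_{\ell,n}(u(t))=R_\ell(\tau A)x+p,\qquad p:=\tau\sum_ib_i(\tau A)h_i .
\end{equation}
Moreover, with $z=\tau\lambda_j$,
\begin{gather}
|Y_i^*-u(t)|_0\le C_\Lambda\tau^\delta,\qquad|y_i|_0\le C|x|_0\le d/2,\qquad|y_i-x|_{-\delta}\le C\tau^\delta|x|_0,\label{eq:stage}\\
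\blk{h_i}\le C\kappa_j\lambda_j|x|_0,\qquad\blk p\le C\kappa_j\chi(z)|x|_0,\qquad\blk p\le C\theta_j(\tau)|x|_0 .\label{eq:p}
\end{gather}
\end{lemma}

\begin{proof}
Take base points $v_i\in X_\delta$ with $|v_i-u(\bar t)|_0\le d/2$, and $\xi\in X_\delta^M$ with $|\xi|_0\le d/4$. Consider the equation
\begin{equation}\label{eq:fix}
y=\xi+\tau\mW\mQ\,h(y),\qquad h_i(y):=f(t_i,v_i+y_i)-f(t_i,v_i).
\end{equation}
By (A2), \eqref{eq:W} and \eqref{eq:small}, the right side has Lipschitz constant $C\varepsilon\le1/2$ in $|\cdot|_0$ on the set where $v+y\in\mathcal B^M$. It also maps the ball $|y|_0\le2|\xi|_0$ into itself. So \eqref{eq:fix} has a unique solution with $v+y\in\mathcal B^M$, and this solution is a Lipschitz function of $\xi$. In the same way, (A3) gives
\[
|\tau\mW\mQ h(y)|_\delta\le\tfrac12|y|_\delta+C\Lambda(1+|v|_\delta)|y|_0 .
\]
The Picard iterates started at zero therefore satisfy
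\begin{equation}\label{eq:fixbound}
|y|_0\le2|\xi|_0,\qquad|y|_\delta\le2|\xi|_\delta+C\Lambda(1+|v|_\delta)|\xi|_0 .
\end{equation}
These bounds pass to the limit, separately for each $j$.

We apply this twice. The difference $Y^*-\ones u(t)$ is determined by \eqref{eq:fix} with $v_i=u(t)$ and $\xi=\tau\mW\mQ\,(F(t_i,u(t)))_i$. By (A1), $\blk\xi\le C\Lambda\chi(z)\lambda_j^{-\delta}$. Hence $|\xi|_0\le C\Lambda\tau^\delta$ and $|\xi|_\delta\le C\Lambda$. This gives the first bound in \eqref{eq:stage}, as well as $|Y^*|_\delta\le C_\Lambda$. By \eqref{eq:T0}, it also gives $|Y_i^*-u(\bar t)|_0\le d/2$. On level $0$, (A1) and uniqueness show that $Y^*$ consists of the stage values of the fine solution.

Next, $y$ is determined by \eqref{eq:fix} with $v=Y^*$ and $\xi=\mW\ones x$. The last component of this equation is \eqref{eq:phi}. By \eqref{eq:W}, $|\xi|_0\le C|x|_0$ and $|\xi|_\delta\le C\tau^{-\delta}|x|_0$. Then \eqref{eq:fixbound} and \eqref{eq:T0} give
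\[
|y|_0\le C|x|_0,\qquad|y|_\delta\le C\tau^{-\delta}|x|_0 .
\]
The first two bounds in \eqref{eq:p} now follow from (A2) and \eqref{eq:W}.

From $y-\ones x=(\mW-\mI)\ones x+\tau\mW\mQ h$ we get $\blk{y_i-x}\le C(1+\kappa_j)\chi(z)|x|_0$. Since $\delta\le1/2$, we have $\lambda_j^{-\delta}\chi(z)\le\tau^\delta\chi(z)^\delta$. Together with \eqref{eq:small}, this proves the last bound in \eqref{eq:stage}.

For $z\le1$, the last bound in \eqref{eq:p} follows from the second one. For $z>1$, (A3) gives
\[
\blk p\le C\lambda_j^{-\delta}\bigl(\kappa_j\tau^{-\delta}+C_\Lambda\bigr)|x|_0\le C\bigl(\kappa_jz^{-\delta}+C_\Lambda\tau^\delta\bigr)|x|_0 .\qedhere
\]
\end{proof}

We now pass to errors. Subtract the fine solution from every state in the cycle. From every right-hand side on level $\ell$, subtract $u(n\tau_\ell)-\Phi_{\ell,n}(u((n-1)\tau_\ell))$. The resulting quantities obey Definition~\ref{def:V} with $\phi$ in place of $\Phi$, with initial value zero, and with right-hand side zero on level $0$.

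Consider step~2 on one coarse interval. Write its sweep as $x^i=\phi(x^{i-1})+g^i$, $1\le i\le m$. Let $p^1,\dots,p^m$ be the perturbations \eqref{eq:phi} of these steps, and let $p^c$ be that of the coarse step from $x^0$. With $R:=R_\ell(\tau_\ell A)$ and $R_c:=R_{\ell+1}(\tau_{\ell+1}A)$, we have
\begin{equation}\label{eq:gc}
g^c=\sum_{i=1}^mR^{m-i}g^i+(R^m-R_c)x^0+\hat p,\qquad\hat p:=\sum_{i=1}^mR^{m-i}p^i-p^c .
\end{equation}
A perturbation of $g^c$ in band $j$ can be amplified by $1/\chi(\tau_\ell\lambda_j)$ on the coarser levels. The following cancellation compensates for this factor.

\begin{lemma}\label{lem:cancel}
Let $\tau=\tau_\ell$ and $z=\tau\lambda_j$. Suppose that $|x^i|_0\le\min(U,d_1)$ for $0\le i<m$, and that $|g^i|_{-\delta}\le\tau^\delta U$ for $1\le i\le m$. Then
\[
\blk{\hat p}\le C\chi(z)\theta_j(\tau)U .
\]
\end{lemma}

\begin{proof}
For $z\ge1$ this follows from \eqref{eq:p}, since $\theta_j(m\tau)\le C\theta_j(\tau)$. Let $z<1$.

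By \eqref{eq:stage} and the bound on the $g^i$, every stage error $y$ of the $m+1$ steps satisfies $|y-x^0|_{-\delta}\le C\tau^\delta U$. By \eqref{eq:stage} and (A1), any two reference stage values $Y^*$ of these steps differ by at most $C_\Lambda\tau^\delta$ in $|\cdot|_0$. The stage times differ by at most $m\tau$.

Let $(t,Y^*,y,h)$ belong to any stage of these steps, and let $(t^\circ,Y^\circ,y^\circ,h^\circ)$ belong to the last stage of the coarse step. Then
\begin{align*}
h-h^\circ={}&\bigl[f(t,Y^*+y)-f(t,Y^*+y^\circ)\bigr]\\
&+\bigl[f(t,Y^*+y^\circ)-f(t,Y^*)-f(t^\circ,Y^\circ+y^\circ)+f(t^\circ,Y^\circ)\bigr],
\end{align*}
and all arguments lie in $\mathcal B$. We apply (A2) with $s=-\delta$ to the first bracket and (A4) to the second. This gives
\[
\blk{h-h^\circ}\le C\lambda_j\bigl(\kappa_jz^\delta+C_\Lambda\tau^\delta\bigr)U\le C\lambda_j\theta_j(\tau)U .
\]

Now insert \eqref{eq:phi} into $\hat p$, and replace each function of $\tau A$ by its value at zero. On the range of $\Pi_j$ these operators change by at most $Cz$. By \eqref{eq:p}, the resulting change of $\hat p$ in band $j$ is at most $C\kappa_jz^2U\le Cz\theta_j(\tau)U$. Next replace every $h$ by $h^\circ$, which causes a further change of at most $Cz\theta_j(\tau)U$. Since $\sum_ib_i(0)=1$ for both methods, what remains is $m\tau h^\circ-m\tau h^\circ=0$.
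\end{proof}

\subsection{One cycle on one window}\label{ap:window}

The part of a cycle that lies in a window depends on earlier times only through the values at the left end point. These values may differ between levels and between sweeps. The next lemma is a maximum principle for the linear cycle that allows for this. By a \emph{state} we mean an entry of $v$, $v^c$, $w$ or $w^c$, or a value $x^i$ of a sweep, on any level.

\begin{lemma}\label{lem:max}
Fix $j$, put $z_\ell:=\tau_\ell\lambda_j$, and measure all sizes in $\blk\cdot$. On a window, run the cycle with the linear steps $x\mapsto R_\ell(\tau_\ell A)x$ and with right-hand side zero on level $0$. Suppose that the initial guess and all values used at the left end point have size at most $G$. Allow the following perturbations.
\begin{itemize}
\item Each step of a sweep on level $\ell<L$ is changed by at most $a_\ell$.
\item The right-hand side on level $\ell+1$ is given by the first formula in \eqref{eq:gc}, with some $\hat p$ of size at most $\chi(z_\ell)a_\ell$.
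\item The result of the solve on level $L$ is changed by at most $a_L$.
\end{itemize}
Put $\bar G:=G+\sum_\ell a_\ell$. Then all states have size at most $C\bar G$, and the right-hand sides on level $\ell$ have size at most $C\chi(z_\ell)\bar G$.
\end{lemma}

\begin{proof}
By \eqref{eq:Rbounds}, the norm of $R_\ell(\tau_\ell A)$ on the range of $\Pi_j$ is at most $\mu_\ell:=1/(1+cz_\ell)$. The number $1-\mu_\ell$ is comparable to $\chi(z_\ell)$. We apply the second bound in \eqref{eq:Rbounds} to the given methods, and also to Backward Euler at the point $cz_\ell$. On the range of $\Pi_j$ this gives
\[
\norm{R^m-R_c}\le C\omega(z_\ell)(1-\mu_{\ell+1}),\qquad1-\mu_\ell^m\le(1+C\omega(z_\ell))(1-\mu_{\ell+1}).
\]
Let $(v,g)$ be the input of the cycle on level $\ell$, and set
\[
G_\ell:=\max\Bigl(G,\ \max_n\blk{v_n},\ \frac{\max_n\blk{g_n}}{1-\mu_\ell}\Bigr).
\]
Then $G_0=G$. If $G'\ge G_\ell$, one step of a sweep maps a state of size at most $G'$ to a state of size at most
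\begin{equation}\label{eq:maxstep}
\mu_\ell G'+(1-\mu_\ell)G_\ell+a_\ell\le G'+a_\ell .
\end{equation}
So all states in steps 1 and 2 have size at most $G_\ell+m(\nu+1)a_\ell$. Inserting this into \eqref{eq:gc} gives
\[
G_{\ell+1}\le(1+C\omega(z_\ell))G_\ell+Ca_\ell .
\]
Since $\sum_\ell\omega(z_\ell)\le C$, we obtain $\max_\ell G_\ell\le C\bar G$. This bounds the right-hand sides and all states of the downward pass.

The result of the coarsest solve has size at most $G_L+a_L$. By \eqref{eq:maxstep}, the states of the upward pass on level $\ell$ then have size at most $\max_iG_i+m\sum_{i\ge\ell}a_i\le C\bar G$.
\end{proof}

For a vector $e$ on the fine points of a window, with the left end point excluded, let $|e|:=\max_n|e_n|_0$. Let $\mE_A:=\mE(\tau_0A)$ be the error propagator of the linear cycle on this window.

\begin{lemma}\label{lem:window}
Suppose that all inputs of steps of the nonlinear cycle in a window satisfy $|x|_0\le d_1$. Let $e$ and $e^+$ be the errors in the window before and after the cycle. Let $\beta$ be the largest norm $|\cdot|_0$ of a state at the left end point. Then all states in the window satisfy $|x|_0\le C(|e|+\beta)$, and
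\[
|e^+-\mE_Ae|\le C\varepsilon|e|+C\beta .
\]
\end{lemma}

\begin{proof}
Let $U$ be the maximum of $|x|_0$ over all states in the closed window and of $\tau_\ell^{-\delta}|g_n|_{-\delta}$ over all right-hand sides in the window. This is a maximum of finitely many finite numbers.

By Lemmas~\ref{lem:step} and~\ref{lem:cancel}, the nonlinear cycle is a perturbed linear cycle in the sense of Lemma~\ref{lem:max}, with $a_\ell=C\theta_j(\tau_\ell)U$ for $\ell<L$. The coarsest solve has at most $T_0/\tau_L$ steps. By the second bound in \eqref{eq:p} and by \eqref{eq:small}, its accumulated perturbation is at most
\[
C\kappa_j\chi(z_L)U\min\Bigl(\frac1{1-\mu_L},\frac{T_0}{\tau_L}\Bigr)\le C\kappa_j\chi(T_0\lambda_j)U\le C\varepsilon U=:a_L .
\]
By \eqref{eq:sum}, $\sum_\ell a_\ell\le C\varepsilon U$ for every $j$.

Apply Lemma~\ref{lem:max} with $G=|e|+\beta$ and take the supremum over $j$. For the right-hand sides, use $\lambda_j^{-\delta}\chi(z_\ell)\le\tau_\ell^\delta$. We get $U\le C(|e|+\beta)+C\varepsilon U$, and hence $U\le C(|e|+\beta)$ for small $\varepsilon$.

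Now subtract the unperturbed linear cycle with initial guess $e$ and with zero values at the left end point. The difference is again a perturbed linear cycle. It has the same perturbations and initial guess zero. Lemma~\ref{lem:max} with $G=\beta$ gives $|e^+-\mE_Ae|\le C\beta+C\varepsilon U$.
\end{proof}

\begin{lemma}\label{lem:powers}
Let $q_1:=(q+\eta_*)/2$. Then $|\mE_A^ke|\le Cq_1^k|e|$ for all $k\ge0$.
\end{lemma}

\begin{proof}
The matrix $\mE(z)$ is holomorphic for $\operatorname{Re}z>0$. By Theorem~\ref{th:sector}(i), it is bounded on $\Sigma_{\pi/4}$, uniformly in $L$ and $N$. Cauchy's estimate gives $\norm{z\mE'(z)}\le C$ for $z>0$. With $q_0:=(q_1+\eta_*)/2$, we also have $\norm{\mE(z)^k}\le Cq_0^k$ for $z>0$. By the product rule,
\[
\norm{z(\mE^k)'(z)}\le Ckq_0^{k-1}\le Cq_1^k .
\]
Put $z:=\tau_0\lambda_j$, and let $\Pi(\zeta)$ be the spectral projection of $\tau_0A$ for $[\zeta,\infty)$. The spectral theorem gives
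\[
\Pi_j\mE_A^ke=\mE(z)^k\,\Pi_je+\int_z^{2z}(\mE^k)'(\zeta)\,\Pi(\zeta)\Pi_je\,d\zeta .
\]
The norm of a scalar matrix acting on $H$-valued vectors, in the maximum norm over $n$, is at most its largest absolute row sum. Hence $\max_n\blk{(\mE_A^ke)_n}\le Cq_1^k\max_n\blk{e_n}$ for each $j$.
\end{proof}

\subsection{The full time interval}

\paragraph{Contraction.}
Since $\tau_L\le T_0$, we can split $[0,T]$ into at most $1+2T/T_0$ windows, numbered $J=1,2,\dots$. On window $J$, define
\[
\norm e_J:=\sup_{k\ge0}q_1^{-k}|\mE_A^ke| .
\]
By Lemma~\ref{lem:powers}, $|e|\le\norm e_J\le C|e|$. By construction, $\norm{\mE_Ae}_J\le q_1\norm e_J$.

Suppose for the moment that all inputs of steps have norm at most $d_1$. Let $\beta_J$ be the number $\beta$ of Lemma~\ref{lem:window} for window $J$. Then $\beta_1=0$. The states at the left end of window $J+1$ are states of window $J$, and the norms of the two windows differ at most by the factor $\Lambda^2$. Hence $\beta_{J+1}\le C\Lambda^2(\norm e_J+\beta_J)$. Solving this recursion and using Lemma~\ref{lem:window}, we find
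\begin{equation}\label{eq:tri}
\norm{e^+}_J\le(q_1+C\varepsilon)\norm e_J+\sum_{i<J}C_\Lambda^{J-i}\norm e_i .
\end{equation}
Our last requirement on $\varepsilon$ is $C\varepsilon\le(q-q_1)/2$. Choose $\gamma>0$ with $\sum_{i\ge1}(\gamma C_\Lambda)^i\le(q-q_1)/2$, and set $\norm e_*:=\max_J\gamma^J\norm e_J$. Then \eqref{eq:tri} gives
\begin{equation}\label{eq:contr}
\norm{e^+}_*\le q\norm e_* .
\end{equation}
The number of windows is bounded. So $\norm e_*$ is equivalent to $\max_n\norm{e_n}_X$, with constants independent of $N$ and $L$. The same recursion shows that all states have norm at most $C_T\norm e_*$, where $C_T$ is independent of $N$ and $L$.

\paragraph{The iterates are well defined.}
If $d=\infty$, then $d_1=\infty$ and there is nothing to check. Otherwise, let $\norm e_*\le d_1/(2C_T)$. Consider the set of $s\in[0,1]$ for which the cycle with initial error $se$ is defined and all its inputs have norm less than $d_1$. This set contains $0$. It is open in $[0,1]$, because the cycle consists of finitely many continuous operations. On this set, all inputs have norm at most $C_T\norm e_*\le d_1/2$. Passing to the limit in these operations, one after the other, shows that the set is also closed. So it contains $s=1$, and \eqref{eq:contr} holds.

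By \eqref{eq:contr}, the next error satisfies the same smallness condition. Induction on $k$ and the equivalence of norms prove \eqref{eq:main}.

\paragraph{Sharpness.}
The scalar problems $u'=-\lambda u$, $u_0=0$, with $\lambda\ge1$ satisfy Assumption~\ref{ass:par} with $A=\lambda$, $f=0$, $\sigma=0$, $\Lambda=T_0=1$ and $d=\infty$. Suppose that \eqref{eq:main} holds for all of them with some $q$ and with the same constants. By linearity, it then holds for every initial guess.

Given $z>0$, $L$ and a multiple $N'$ of $m^L$, choose a multiple $N\ge N'$ so large that $\tau_L\le\tau_*$ and $\lambda:=z/\tau_0\ge1$. The matrix $\mE(z)$ for $N'$ steps is a leading block of the lower triangular matrix $\mE(z)$ for $N$ steps. Its $k$th power therefore has norm at most $C_*q^k$. Since $z$, $L$ and $N'$ were arbitrary, $q\ge\eta_*$. \qed

\section{Verification of the examples}\label{ap:ex}

In this appendix, $C$ may depend on the quantities listed in the respective proposition.

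\subsection{Proof of Proposition~\ref{prop:semi}}

Use the same operator $A$ for all $\bar t$. Set $\delta:=(1-\alpha)/4$, $\sigma:=1-2\delta$, $T_0:=1$ and $X:=X_0$. Since $\sigma-\delta=\alpha+\delta$, we have
\[
\norm y_V\le C|y|_{-\delta},\qquad\blk h\le\lambda_j^{1-2\delta}\norm h_H .
\]
Thus \eqref{eq:semi} gives $\blk{f(t,v+y)-f(t,v)}\le C\lambda_j^{1-2\delta}|y|_{-\delta}$. This implies (A2) and (A3) for every $\varepsilon$. Condition (A4) follows by writing both differences as integrals of $f'$.

It remains to prove (A1). The fine stage equations are
\[
Y=\mW\ones u_{n-1}+\tau_0\mW\mQ\,(f(t_i,Y_i))_i .
\]
Suppose that $\norm{f(t_i,Y_i)}_H\le G$ for all stages of the steps $n_0+1,\dots,n$. By \eqref{eq:Rbounds} and \eqref{eq:W}, summing a geometric series gives
\begin{equation}\label{eq:voc}
\norm{\Pi_ju_n}_H\le\norm{\Pi_ju_{n_0}}_H+CG\min\bigl(\lambda_j^{-1},(n-n_0)\tau_0\bigr).
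\end{equation}
The stage values obey the same bound up to a constant factor.

In the local case, a bound $G$ on all of $[0,T]$ follows from the hypothesis. In the global case, the stage map has Lipschitz constant $C\tau_0^{2\delta}$ on $X_0^M$, so the fine solution exists for small $\tau_0$. On a time interval of length $T_1$, we may take $G=C(1+\max|Y|_0)$ in \eqref{eq:voc}. This gives
\[
\max|Y|_0\le C|u_{n_0}|_0+CT_1^{2\delta}(1+\max|Y|_0).
\]
For a fixed small $T_1$, the last maximum can be absorbed on the left. Repeating this over a bounded number of intervals gives $G\le C$ on $[0,T]$.

In both cases, \eqref{eq:voc} with $n_0=0$ now yields $\norm{\Pi_ju_n}_H\le C/\lambda_j$. By \eqref{eq:W}, it follows that $\norm{\Pi_j(Y_i-u_{n-1})}_H\le C\min(\tau_0,\lambda_j^{-1})$. Therefore
\[
\norm{\Pi_j(u(t')-u(t''))}_H\le C\min(|t'-t''|,\lambda_j^{-1})\le C\lambda_j^{-\sigma}|t'-t''|^{2\delta}.
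\]
These three bounds, together with $\norm{f(t,u_n)}_H\le C$, give (A1). \qed

\subsection{Proof of Proposition~\ref{prop:fully}}

Take $H=L^2(\mathbb T^D)$, $\sigma=D+1$ and $\delta=1/4$. For multi-indices $|\alpha|\le2$, let $\bar c_\alpha$ be the derivative of $\mathcal G$ with respect to $\partial^\alpha u$, evaluated at $(\bar t,u(\bar t))$. Let $a$ be the symmetric matrix of second-order coefficients, and set
\[
A:=I-\nabla\cdot(a\nabla).
\]
The coefficients are bounded in $C^{2\sigma+1}$, so elliptic regularity gives $D(A^{\sigma+1})=H^{2\sigma+2}$. By real interpolation,
\[
X_s=B^{2\sigma+2s}_{2,\infty}(\mathbb T^D)\qquad\text{for }-1-\delta\le s\le\delta,
\]
with norm equivalences uniform in $\bar t$. All these spaces have order larger than $D/2$.

We use two standard facts about $B^r_{2,\infty}$ with $r>D/2$, see \cite[Sec.~2.8]{BCD} and \cite[Chaps.~4 and~5]{RS}. First, this space embeds in $L^\infty$, and
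\[
\norm{vw}\le C\bigl(\norm v_\infty\norm w+\norm v\,\norm w_\infty\bigr).
\]
Second, for a smooth function $\mathcal H$ and vector-valued $v$,
\[
\norm{\mathcal H(\cdot,v)}\le C(\norm v_\infty)(1+\norm v).
\]
Together they show that $v\mapsto\mathcal H(\cdot,v)$ is Lipschitz on bounded sets.

The function $F$, evaluated at the fine solution and at its stage values, is bounded in $C^{2\sigma+1}\subset X_0$. With \eqref{eq:RK}, this gives (A1).

Let $d\le1$. For $v,v+y\in\mathcal B$, let $c_\alpha$ be the mean value, over the segment from $v$ to $v+y$, of the derivative of $\mathcal G$ with respect to $\partial^\alpha u$ at time $t$. Then
\begin{equation}\label{eq:lin}
f(t,v+y)-f(t,v)=\sum_{|\alpha|\le2}(c_\alpha-\bar c_\alpha)\partial^\alpha y+\mathcal Ly .
\end{equation}
Here $\mathcal L$ is a first-order operator that does not depend on $t$ or $v$, and its coefficients are bounded in $C^{2\sigma}$. It maps $X_s$ to $X_{s-1/2}$ for $|s|\le\delta$. Hence $\blk{\mathcal Ly}\le C\lambda_j^{-\delta}\lambda_j^{1-s}|y|_s$, which is covered by the term $\Lambda\lambda_j^{-\delta}$ in $\kappa_j$.

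The composition estimates give
\[
|c_\alpha-\bar c_\alpha|_{-1}\le C(T_0+d),\qquad|c_\alpha-\bar c_\alpha|_{\delta-1}\le C(1+|v|_\delta+|y|_\delta).
\]
By the product estimate and $|y|_0\le2d$, we obtain
\begin{align*}
|(c_\alpha-\bar c_\alpha)\partial^\alpha y|_{s-1}&\le C(T_0+d)|y|_s\qquad(s=0,-\delta),\\
|(c_\alpha-\bar c_\alpha)\partial^\alpha y|_{\delta-1}&\le C(T_0+d)|y|_\delta+C(1+|v|_\delta)|y|_0 .
\end{align*}
Choosing $T_0$ and $d$ with $C(T_0+d)\le\varepsilon$ gives (A2) and (A3). Finally, for fixed $y$, the coefficient $c_\alpha\in X_{-1}$ is a Lipschitz function of $(t,v)\in[0,T]\times\mathcal B$. So (A4) follows from \eqref{eq:lin} and the product estimate. \qed

\begin{thebibliography}{99}\small

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{DPG} G.~Da Prato and P.~Grisvard, \emph{Equations d'\'evolution abstraites non lin\'eaires de type parabolique}, Ann. Mat. Pura Appl., 120 (1979), pp.~329--396.

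\bibitem{DKPS} V.~A.~Dobrev, Tz.~Kolev, N.~A.~Petersson and J.~B.~Schroder, \emph{Two-level convergence theory for multigrid reduction in time (MGRIT)}, SIAM J. Sci. Comput., 39 (2017), pp.~S501--S527.

\bibitem{FFKMS} R.~D.~Falgout, S.~Friedhoff, Tz.~V.~Kolev, S.~P.~MacLachlan and J.~B.~Schroder, \emph{Parallel time integration with multigrid}, SIAM J. Sci. Comput., 36 (2014), pp.~C635--C661.

\bibitem{FMOS} R.~D.~Falgout, T.~A.~Manteuffel, B.~O'Neill and J.~B.~Schroder, \emph{Multigrid reduction in time for nonlinear parabolic problems: a case study}, SIAM J. Sci. Comput., 39 (2017), pp.~S298--S322.

\bibitem{FGK} S.~Friedhoff, M.~J.~Gander and F.~Kwok, \emph{Multigrid interpretation of a three-level Parareal algorithm}, in Domain Decomposition Methods in Science and Engineering XXVII, Springer.

\bibitem{GH} M.~J.~Gander and E.~Hairer, \emph{Nonlinear convergence analysis for the parareal algorithm}, in Domain Decomposition Methods in Science and Engineering XVII, Springer, 2008, pp.~45--56.

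\bibitem{GLRS} M.~J.~Gander, T.~Lunet, D.~Ruprecht and R.~Speck, \emph{A unified analysis framework for iterative parallel-in-time algorithms}, arXiv:2203.16069, 2022.

\bibitem{GV} M.~J.~Gander and S.~Vandewalle, \emph{Analysis of the parareal time-parallel time-integration method}, SIAM J. Sci. Comput., 29 (2007), pp.~556--578.

\bibitem{GWZ} M.~J.~Gander, S.-L.~Wu and T.~Zhou, \emph{Time parallelization for hyperbolic and parabolic problems}, arXiv:2503.13526, 2025.

\bibitem{GOPT} C.~Gonz\'alez, A.~Ostermann, C.~Palencia and M.~Thalhammer, \emph{Backward Euler discretization of fully nonlinear parabolic problems}, Math. Comp., 71 (2002), pp.~125--145.

\bibitem{Hack} W.~Hackbusch, \emph{Multi-Grid Methods and Applications}, Springer, 1985.

\bibitem{HW} E.~Hairer and G.~Wanner, \emph{Solving Ordinary Differential Equations II}, 2nd ed., Springer, 1996.

\bibitem{Henry} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

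\bibitem{HSNRFS} A.~Hessenthaler, B.~S.~Southworth, D.~Nordsletten, O.~R\"ohrle, R.~D.~Falgout and J.~B.~Schroder, \emph{Multilevel convergence analysis of multigrid-reduction-in-time}, SIAM J. Sci. Comput., 42 (2020), pp.~A771--A796.

\bibitem{LLWZ} G.~Li, Q.~Lin, S.-L.~Wu and Z.~Zhou, \emph{Linear convergence of parareal algorithm for semilinear parabolic equations}, arXiv:2606.03516, 2026.

\bibitem{LMT} J.-L.~Lions, Y.~Maday and G.~Turinici, \emph{R\'esolution d'EDP par un sch\'ema en temps ``parar\'eel''}, C. R. Acad. Sci. Paris S\'er. I Math., 332 (2001), pp.~661--668.

\bibitem{RHW} J.~Rosemeier, T.~Haut and B.~Wingate, \emph{Multi-level Parareal algorithm with averaging for oscillatory problems}, arXiv:2211.17239, 2022.

\bibitem{RS} T.~Runst and W.~Sickel, \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}, de Gruyter, 1996.

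\bibitem{South} B.~S.~Southworth, \emph{Necessary conditions and tight two-level convergence bounds for parareal and multigrid reduction in time}, SIAM J. Matrix Anal. Appl., 40 (2019), pp.~564--608.

\bibitem{ZX} L.~Zhang and Z.~Xu, \emph{Mean-square convergence analysis of a three-level MGRIT method for linear stochastic evolution equations with additive noise}, arXiv:2610.39962, 2026.

\end{thebibliography}
\end{document}
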